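\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb R}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\Gh{\widehat G}
\def\Gs{\widehat G_*}
\def\Rh{\widehat{\mathcal R}}
\def\eps{\varepsilon}
\def\dt{\frac{dt}{t}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\princ}{princ}

\begin{document}

\title[A short construction of defect measures]{A short construction of defect measures\\ on graded Lie groups}
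\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof of the theorem of Fermanian-Kammerer and Fischer on the existence and uniqueness of microlocal defect measures on a graded Lie group $G$. The wavelet transforms of a weakly convergent sequence define, in the limit, a unitary representation of $\bR^n\times G$. We decompose it into irreducibles and read off the defect measure on a fundamental domain for the dilations. The $C^*$-algebra of symbols and its spectrum are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this article is to give a direct construction of microlocal defect measures (MDM) on graded nilpotent Lie groups. In Euclidean space these measures are due to Tartar \cite{Ta} and G\'erard \cite{Ge}. They record where, and in which directions, a weakly convergent sequence $u_k\rightharpoonup u$ fails to converge in $L^2$. To construct them, one shows that a limit of $(A(u_k-u),u_k-u)$ is a positive functional of the principal symbol of the operator $A$, and one applies the Riesz representation theorem.

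On a graded Lie group $G$, the symbols of the calculus of Fischer and Ruzhansky \cite{FR} are fields of operators over $G\times\Gh$, where $\Gh$ is the unitary dual. The sphere is replaced by the set $\Sigma$ of dilation orbits of non-trivial irreducible representations. The main theorem of Fermanian-Kammerer and Fischer \cite[Theorem 6.2]{FF} states that, along a subsequence,
\begin{equation}\label{eq_intro}
(A(u_k-u),u_k-u)\longrightarrow\int_{\Omega\times\Sigma}\tr\big(\princ_0(A)(x,\pi)\,\Gamma(x,\pi)\big)\,d\gamma(x,\pi)
\end{equation}
for all classical operators $A$ of order $0$ on an open set $\Omega$. Here $\Gamma d\gamma$ is a uniquely determined positive trace-class-valued measure.

The difficulty is to replace the Riesz theorem. In \cite{FF}, the limit is extended to a state of the $C^*$-algebra generated by the homogeneous symbols, the spectrum of this algebra is computed, and the state is disintegrated over it. Ewert \cite{Ew} recovered the spectrum from a Morita equivalence with a crossed product, using the orbit method and Puk\'anszky's stratification. The structure of the algebra is refined in \cite{Cr}, and its link with the group $G\rtimes\bR^+$ is exploited in the recent work \cite{Mo}. We know of no earlier proof of \eqref{eq_intro} that avoids the computation of the spectrum.

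Our proof works with the group instead of the algebra of symbols. It has three steps.
\begin{enumerate}
\item Every invariant homogeneous symbol of order $0$ is an average of the dilates of a Schwartz function $f$ with vanishing moments.
\item The inner products of the wavelet transforms $(\phi(u_k-u))*f_t$ converge along a subsequence. The limit is visibly positive, and the resulting Hilbert space carries a unitary representation of $\bR^n\times G$, which we decompose over $\bR^n\times\Gh$.
\item The inner product is dilation invariant, so it can be unfolded over a fundamental domain for the dilations. On this domain, Calder\'on's formula assembles all the wavelet transforms into one field $\xi$, and $\xi\xi^*$ gives the MDM.
\end{enumerate}
We quote three kinds of standard results: the functional calculus of a Rockland operator, the decomposition of representations of a type I group, and the Sobolev boundedness of the operators of \cite{FR}. From \cite{FF} we take only the definitions. We use no formula for products or adjoints of pseudo-differential operators, no theory of singular integrals, and no description of $\Gh$ by coadjoint orbits.

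Several of the ideas are borrowed. Step (1) is in substance classical, see \cite{FS,CGGP}, and such averages are central in \cite{DS,Ew}. Testing on products of functions and multipliers which commute modulo compact operators is Tartar's method \cite{Ta}. The space in Step (2) is an instance of Rieffel induction \cite{Ri} through the bimodule behind \cite{Ew}, which is the closest earlier work, although we do not use that theory. Our contribution is to apply the usual unfolding over a fundamental domain to this space, in place of the computation of the spectrum.

Section~\ref{sec_prel} collects the preliminaries, Section~\ref{sec_symb} contains Step (1), and the theorem is stated and proved in Section~\ref{sec_mdm}.

\medskip
\noindent\emph{Convention:} Representations are unitary and strongly continuous, and Hilbert spaces are separable. Inner products are linear in the first variable. A function is identified with the operator of multiplication by it, and $e_\eta(x)=e^{i\eta\cdot x}$ for $\eta,x\in\bR^n$.

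\section{Preliminaries: graded Lie groups}\label{sec_prel}

General references for this section are \cite{FS} and \cite[Chapters 3 and 4]{FR}.

\subsection{Notation}
Let $G$ be a graded Lie group, and let $X_1,\dots,X_n$ be a basis of homogeneous left-invariant vector fields, with positive integer weights $\upsilon_1,\dots,\upsilon_n$. Exponential coordinates identify $G$ with $\bR^n$ and Haar measure with Lebesgue measure. We set
$$
tx=(t^{\upsilon_j}x_j)_j,\qquad [\alpha]=\sum_j\upsilon_j\alpha_j,\qquad Q=\sum_j\upsilon_j,\qquad f_t(x)=t^{-Q}f(t^{-1}x).
$$
The convolution $f*g(x)=\int f(y)g(y^{-1}x)\,dy$ satisfies
\begin{equation}\label{eq_conv}
(X_jf)*g=f*\tilde X_jg,\qquad
x^\alpha(f*g)=\sum_{[\alpha_1]+[\alpha_2]=[\alpha]}c_{\alpha_1,\alpha_2}\,(x^{\alpha_1}f)*(x^{\alpha_2}g),
\end{equation}
where $\tilde X_j$ is the right-invariant field corresponding to $X_j$ and the $c_{\alpha_1,\alpha_2}$ are constants.

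For any representation $\pi$, put $\widehat f(\pi)=\int f(x)\pi(x)^*dx$ and $(t\cdot\pi)(x)=\pi(tx)$. For a field of operators $b$, put $b_t(\pi)=b(t\cdot\pi)$. Then $\widehat{f*g}=\widehat g\,\widehat f$ and $\widehat{f_t}=(\widehat f\,)_t$. The right regular representation is denoted by $\rho$, so that $\widehat f(\rho)u=u*f$. We write $\Gs=\Gh\setminus\{1\}$, where $1$ is the trivial representation.

\subsection{Rockland operators and dilations on $\Gh$}
Fix a positive Rockland operator $\cR$ of degree $\nu$. This is a non-negative left-invariant differential operator, homogeneous of degree $\nu$, such that $\pi(\cR)$ is injective on smooth vectors for all $\pi\in\Gs$. We write $\Rh$ for the field $\pi\mapsto\pi(\cR)$ and use the following facts.
\begin{itemize}
\item Each $\pi(\cR)$ is essentially self-adjoint and non-negative, and $\cR=\rho(\cR)$ is injective on $L^2(G)$. The norms $\|(1+\cR)^Nu\|_2$, $N\in\mathbb N$, control all the $\|X^\beta u\|_2$.
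\item (Hulanicki \cite{Hu}.) If $F\in\cS(\bR)$, there is $f\in\cS(G)$ such that $\widehat f(\pi)=F(\pi(\cR))$ for every representation $\pi$. (The passage from $\rho$ to every $\pi$ follows from the case of the heat semigroup, the Stone--Weierstrass theorem and the bound $\|\widehat f(\pi)\|\le\|\widehat f(\rho)\|$ given by amenability.)
\item For $f\in L^1(G)$ and $\pi\in\Gh$, the operator $\widehat f(\pi)$ is compact, and its norm is lower semicontinuous in $\pi$ \cite{Di}.
\end{itemize}

Let $\pi\in\Gs$. The operator $e^{-\pi(\cR)}$ is compact and its range consists of smooth vectors. Hence the bottom of the spectrum of $\pi(\cR)$ is a positive eigenvalue, which we denote by $|\pi|^\nu$. The function $|\pi|$ is Borel, because $e^{-|\pi|^\nu}=\|e^{-\pi(\cR)}\|$, and $|t\cdot\pi|=t|\pi|$. Set
$$
\Sigma=\{\pi\in\Gs:|\pi|=1\},\qquad D=\{\pi\in\Gs:1\le|\pi|<e\}.
$$
Then $(t,\pi)\mapsto t\cdot\pi$ is a Borel isomorphism $\bR^+\times\Sigma\to\Gs$, and
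\begin{equation}\label{eq_D}
\int_0^\infty 1_{t\cdot D}(\pi)\,\dt=1,\qquad\pi\in\Gs.
\end{equation}
We identify $\Sigma$ with $\Gs/\bR^+$, equipped with the quotient Borel structure. (By \cite{Gl}, this is also the Borel structure of the quotient topology.) We choose a measurable field of representatives $(\pi,\cH_\pi)$ over $\Sigma$, with $\cH_\pi\subset\ell^2$, and realise $t\cdot\pi$ on $\cH_\pi$.

\begin{remark}
The homogeneity of the lowest eigenvalue is noted in \cite[\S2.4]{FF}, but the gauge $|\pi|$ used there is a different one. It matters that we only need a Borel gauge. On the Heisenberg group, the dilates $t\cdot\pi$ of a Schr\"odinger representation tend to every character as $t\to0$, so no positive homogeneous function on $\Gs$ is continuous.
\end{remark}

\subsection{Decomposition of representations}
The group $\bR^n\times G$ is nilpotent, hence of type I. Its dual is $\bR^n\times\Gh$, where $(x,\pi)$ stands for $(\eta,z)\mapsto e_\eta(x)\pi(z)$. For a Borel measure $\omega$ on $\bR^n\times\Gh$, let $L^2(\omega)$ be the space of square integrable fields of Hilbert--Schmidt operators $w(x,\pi):\ell^2\to\cH_\pi$, with $(w,w')=\int\tr(ww'^*)\,d\omega$.

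\begin{theorem}[{\cite[\S8.6 and \S13.9]{Di}}]\label{thm_typeI}
\begin{enumerate}
\item The space of any representation $U$ of $\bR^n\times G$ embeds isometrically in some $L^2(\omega)$, with $\omega$ finite, in such a way that $U(\eta,z)w=e_\eta(x)\pi(z)w$.
\item Let $\omega$ be $\sigma$-finite and let $F$ be a measurable field with $\int\tr|F|\,d\omega<\infty$. The trace-class-valued measure $F\,d\omega$ is determined by its Fourier transform
$$
(\eta,z)\longmapsto\int e_\eta(x)\tr\big(\pi(z)F(x,\pi)\big)\,d\omega(x,\pi).
$$
\end{enumerate}
\end{theorem}

Part (2) is the dual form of the fact that $\int^\oplus e_\eta(x)\pi(z)\,d\omega$ generates the von Neumann algebra of all bounded measurable fields. The two parts amount to Bochner's theorem, and hold for every second countable group of type I.

\subsection{Functions with vanishing moments}
Let $\cS_0$ be the space of Schwartz functions on $G$ which are orthogonal to all polynomials. Let $\cB=\{\widehat f:f\in\cS_0\}$, with the topology of $\cS(G)$. This is a separable Fr\'echet $*$-algebra. It is stable under dilations, under $\Delta^\alpha\widehat f=\widehat{x^\alpha f}$, and under the translations
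$$
(\tau_zb)(\pi)=\pi(z)b(\pi),\qquad z\in G.
$$

\begin{lemma}\label{lem_B}
\begin{enumerate}
\item If $b,c\in\cB$, then $b_tc$ and $cb_t$ are $O(\min(t,1/t)^N)$ in $\cB$ for every $N$.
\item If $F\in\cS(\bR)$ vanishes on $(-\infty,0]$, then $F(\Rh)\in\cB$.
\item The maps $b\mapsto\Rh b$ and $b\mapsto b\Rh$ are automorphisms of the Fr\'echet space $\cB$.
\end{enumerate}
\end{lemma}

Part (2) provides the wavelet used throughout the paper:
$$
\theta=F_0(\Rh)\in\cB,\qquad F_0(\lambda)=c_0e^{-\lambda-1/\lambda}\ \ (\lambda>0),\qquad\int_0^\infty F_0(t^\nu)^2\,\dt=1 .
$$
We have $\theta(1)=0$. For $\pi\in\Gs\cup\{\rho\}$, the operator $\theta(\pi)$ is self-adjoint and injective, and $\int_0^\infty\theta_t(\pi)^2\,dt/t=\mathrm I$ weakly. Together with Part (1), this gives Calder\'on's formula, with convergence in $\cB$:
\begin{equation}\label{eq_calderon}
b=\int_0^\infty\theta_t^2\,b\,\dt=\int_0^\infty b\,\theta_t^2\,\dt,\qquad b\in\cB.
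\end{equation}

\begin{proof}[Proof of Lemma \ref{lem_B}]
(1) The Euclidean Fourier transform of $f\in\cS_0$ is flat at $0$, so $f=\sum\partial_ig_i$ with $g_i\in\cS_0$. Since $\partial_i=\sum_jX_j\circ p_{ij}$ with polynomials $p_{ij}$, we get $f=\sum X_jf_j$ with $f_j\in\cS_0$. Iterating and using \eqref{eq_conv}, we write $f*g_t$ as a finite sum of terms $t^{-d}f'*g'_t$, with $f',g'\in\cS(G)$ and $d$ as large as we wish. A given Schwartz seminorm of $f'*g'_t$ is $O(t^M)$ for $t\ge1$, where $M$ depends on the seminorm only. This proves the claim for $b_tc$ as $t\to\infty$, and for $cb_t$ by taking adjoints. For $t\to0$, write $b_tc=(bc_{1/t})_t$ and $cb_t=(c_{1/t}b)_t$.

(2) For every $N$, the function $\lambda^{-N}F(\lambda)$ is Schwartz. So $F(\Rh)$ is the Fourier transform of an element of $\cR^N\cS(G)$, and such a function is orthogonal to the polynomials of homogeneous degree less than $N\nu$.

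(3) The map $b\mapsto\Rh b$ is continuous and injective on $\cB$. By (2), $c=\Rh^{-1}\theta^2$ belongs to $\cB$. By (1), $\int_0^\infty t^\nu c_tb\,dt/t$ converges in $\cB$, and by \eqref{eq_calderon} it is a preimage of $b$. We conclude by the open mapping theorem and by taking adjoints.
\end{proof}

\section{Homogeneous symbols and classical operators}\label{sec_symb}

\subsection{The symbol classes}
We recall the definitions of \cite[Chapter 5]{FR} and \cite[\S4]{FF}. A symbol $a(x,\pi)=\widehat{\kappa_x}(\pi)$ defines the operator $\Op(a)u(x)=(u*\kappa_x)(x)$. It belongs to $S^m$ if, for all $\alpha,\beta$ and all $s\in\bR$,
\begin{equation}\label{eq_Sm}
\sup_{x,\pi}\big\|(1+\pi(\cR))^{s+\frac{[\alpha]-m}\nu}\,X_x^\beta\Delta^\alpha a(x,\pi)\,(1+\pi(\cR))^{-s}\big\|<\infty,
\end{equation}
the supremum in $\pi$ being essential for the Plancherel measure. The only result on this calculus that we use is the following \cite[\S5.7]{FR}: \emph{if $a\in S^m$, then $\Op(a)(1+\cR)^{-m/\nu}$ is bounded on $L^2(G)$.}

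The class $\dot S^0$ consists of the symbols with $a(x,t\cdot\pi)=a(x,\pi)$ which satisfy \eqref{eq_Sm} with $m=0$ and with $\pi(\cR)$ in place of $1+\pi(\cR)$. In terms of kernels, these estimates read
\begin{equation}\label{eq_dotS}
\big\|\cR^{s+\frac{[\alpha]}\nu}\big(u*z^\alpha X_x^\beta\kappa_x\big)\big\|_2\le C_{\alpha,\beta,s}\|\cR^su\|_2,\qquad u\in\cS_0,\ x\in G,\ s\in\bR,
\end{equation}
where $z$ is the variable of $\kappa_x$. The right-hand side is finite by Lemma~\ref{lem_B}(3). The best constants are the seminorms of $\dot S^0$. The subspace of symbols independent of $x$ is denoted by $\tilde S^0$.

Fix a real $\psi\in C^\infty(\bR)$ which vanishes on a neighbourhood of $(-\infty,0]$ and equals $1$ near $+\infty$. For an open set $\Omega\subset G$, the class $\Psi^0_{cl}(\Omega)$ consists of the operators $A=\Op(a)$, $a\in S^0$, whose integral kernel has compact support in $\Omega\times\Omega$ and whose symbol has an asymptotic expansion $a\sim\sum_ja_j\psi(\Rh)$ in regular homogeneous symbols of decreasing degrees. The first term $a_0\in\dot S^0$ is $\princ_0(A)$. All we need from the expansion is that
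\begin{equation}\label{eq_cl}
r:=a-a_0\psi(\Rh)\in S^m\quad\text{for some }m<0.
\end{equation}

\subsection{Homogeneous symbols as averages}

\begin{proposition}\label{prop_av}
\begin{enumerate}
\item There is a continuous seminorm $p$ on $\cB$ such that
\begin{equation}\label{eq_p}
\int_0^\infty|(b_t(\pi)v,v')|\,\dt\le p(b)\|v\|\|v'\|,\qquad b\in\cB,\ \pi\in\Gs\cup\{\rho\},\ v,v'\in\cH_\pi.
\end{equation}
Moreover, the weak integrals satisfy
$$
\av b:=\int_0^\infty b_t\,\dt\in\tilde S^0\qquad\text{and}\qquad\int_0^1b_t\,\dt\in S^0 .
$$
\item If $\sigma\in\tilde S^0$ and $b\in\cB$, then $\sigma b$ belongs to $\cB$ and depends continuously on $\sigma$. Furthermore $\sigma=\av{\sigma\theta^2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $h(\lambda)=(\lambda+\lambda^{-1})^{-1}$ and $h_t=h(t^\nu\pi(\cR))$. The spectral theorem gives $\int\|h_tv\|^2dt/t=C\|v\|^2$. By the Cauchy--Schwarz inequality, for any bounded measurable family of operators $B_t$,
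\begin{equation}\label{eq_CS}
\int_0^\infty|(h_tB_th_tv,v')|\,\dt\le C\sup_t\|B_t\|\,\|v\|\|v'\|.
\end{equation}
By Lemma~\ref{lem_B}(3), for each $N$, any element of $\cB$ can be written $h(\Rh)^N\,\widehat g\,h(\Rh)^N$, with $g\in\cS_0$ depending continuously on it. The case $N=1$ gives \eqref{eq_p}, with $p(b)=C\|g\|_1$.

Let $b=\widehat f$. We treat the two integrals together, with $(I,\eps)=((0,\infty),0)$ or $((0,1),1)$. Since $\int f=0$, the kernel $\int_If_t\,dt/t$ converges in $\cS'(G)$, so that $\Delta^\alpha\int_Ib_t\,dt/t=\int_It^{[\alpha]}(\Delta^\alpha b)_t\,dt/t$. With $s'=s+[\alpha]/\nu$,
$$
(\eps+\Rh)^{s'}\,t^{[\alpha]}(\Delta^\alpha b)_t\,(\eps+\Rh)^{-s}
=(\eps t^\nu+t^\nu\Rh)^{s'}\,(\Delta^\alpha b)_t\,(\eps t^\nu+t^\nu\Rh)^{-s}.
$$
For $t\in I$ we have $0\le\eps t^\nu\le1$, hence $(\eps t^\nu+\lambda)^{\pm1}\le2/h(\lambda)$. Factorising $\Delta^\alpha b$ as above with $N\ge|s|+|s'|+1$, we see that the right-hand side is $h_tB_th_t$ with $B_t$ uniformly bounded. The symbol estimates now follow from \eqref{eq_CS}. Clearly $\av b$ is dilation invariant.

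(2) Let $\sigma=\widehat\kappa$, $b=\widehat f$ and $g=f*\kappa$. By \eqref{eq_conv} and \eqref{eq_dotS}, each $x^\alpha g$ lies in the domain of $\cR^s$ for all $s\in\bR$, with norms bounded by seminorms of $\sigma$. Taking $s$ large shows that $g\in\cS(G)$, continuously in $\sigma$. Now let $g'=x^\alpha g$ and $\theta=\widehat k$. As $g'$ lies in the domain of every $\cR^{-N}$, the norm $\|g'*k_t\|_2=\|F_0(t^\nu\cR)g'\|_2$ decreases rapidly as $t\to\infty$. But
$$
t^{Q/2}\|g'*k_t\|_2=\|g'_{1/t}*k\|_2\longrightarrow\Big|\int g'\Big|\,\|k\|_2 .
$$
Hence all moments of $g$ vanish. Finally, $(\sigma\theta^2)_t=\sigma\theta_t^2$ by homogeneity, and we integrate in $t$.
\end{proof}

\begin{remark}\label{rem_values}
Symbols are initially defined for Plancherel-almost every $\pi$, whereas an MDM may charge a Plancherel-null set. The formula $\sigma=\av b$ gives a value $\sigma(\pi)$ at \emph{every} $\pi\in\Gs$. Indeed, for $c\in\cB$ the integral $\sigma c=\int b_tc\,dt/t$ converges in $\cB$, so
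$$
\av b(\pi)\,c(\pi)=(\sigma c)(\pi).
$$
Since $\theta(\pi)$ has dense range, this identity determines $\av b(\pi)$ independently of the choice of $b$. It is the usual definition of $\sigma(\pi)$, see \cite{CGGP}. The principal value of \cite[\S2.7]{FF} satisfies the same identity, because the truncations of $\kappa$, convolved with an element of $\cS_0$, converge in $L^1(G)$.
\end{remark}

\subsection{Classical operators}
The next two lemmas reduce the study of $\Psi^0_{cl}(\Omega)$ to that of the products $\phi(x)\sigma(\pi)$.

\begin{lemma}\label{lem_A}
Let $A\in\Psi^0_{cl}(\Omega)$ have principal symbol $a_0$ and integral kernel supported in $K\times K$, with $K\subset\Omega$ compact.
\begin{enumerate}
\item We have $a_0(x,\cdot)=0$ for $x\notin K$. There is a continuous, rapidly decreasing map $\eta\mapsto b^\eta\in\cB$ such that
$$
a_0(x,\pi)=\int_{\bR^n}e_\eta(x)\av{b^\eta}(\pi)\,d\eta,\qquad x\in G,\ \pi\in\Gs .
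$$
\item For $\phi\in\cD(G)$, the operator $(A-\Op(a_0))\phi$ is compact on $L^2(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $x\notin K$ and let $T$ be the convolution operator with symbol $a_0(x,\cdot)$. As $a(x,\cdot)=0$, \eqref{eq_cl} gives $T\psi(\cR)=B(1+\cR)^{m/\nu}$ with $B$ bounded. For small $t$ we have $\psi(t^\nu\cR)=\psi(\cR)\psi(t^\nu\cR)$, so $\|T\psi(t^\nu\cR)\|=O(t^{|m|})$. This norm does not depend on $t$, since $T$ commutes with dilations. It is therefore zero, and $T=0$. By Proposition~\ref{prop_av}(2), the map $x\mapsto a_0(x,\cdot)\theta^2\in\cB$ is thus smooth and compactly supported. Apply Euclidean Fourier inversion to it, and then $\av{\,\cdot\,}$.

(2) By (1) and \eqref{eq_p}, $\Op(a_0)=\int e_\eta\av{b^\eta}(\rho)\,d\eta$ is bounded. Hence
$$
A-\Op(a_0)=\Op(r)-\Op(a_0)(1-\psi)(\cR)
$$
is a sum of two operators $BF(\cR)$, with $B$ bounded and $F\in C_0([0,\infty))$. The operator $F(\cR)\phi$ is Hilbert--Schmidt when $F$ is Schwartz, and so it is compact for all such $F$ by uniform approximation.
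\end{proof}

\begin{lemma}\label{lem_tensor}
Let $\sigma\in\tilde S^0$ and $\phi\in\cD(\Omega)$.
\begin{enumerate}
\item For each $\eta\in\bR^n$, the operator $[\Op(\sigma),e_\eta]\phi$ is compact on $L^2(G)$.
\item The symbol $\phi(x)\sigma(\pi)$ is the principal symbol of an operator in $\Psi^0_{cl}(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\sigma=\av{\widehat f\,}$. The operator is $\int_0^\infty C_t\,dt/t$, where $C_t$ has integral kernel
$$
f_t(y^{-1}x)\big(e_\eta(y)-e_\eta(x)\big)\phi(y).
$$
The Hilbert--Schmidt norm of $C_t$ is $O(t^{-Q/2})$. For $y\in\supp\phi$ we have $|e_\eta(y)-e_\eta(yz)|\le C\|z\|$, with the Euclidean norm. So for $t\le1$, Young's inequality gives $\|C_t\|\le C\int|f_t(z)|\,\|z\|\,dz=O(t)$. We thus have a norm convergent integral of compact operators.

(2) Let $\psi_1(\lambda)=\nu\lambda\psi'(\lambda)$, so that $\psi(\lambda)=\int_0^1\psi_1(t^\nu\lambda)\,dt/t$. Then $\widehat f=\sigma\psi_1(\Rh)$ belongs to $\cB$, and $\sigma\psi(\Rh)$ has kernel $\kappa=\int_0^1f_t\,dt/t$. It belongs to $S^0$ by Proposition~\ref{prop_av}(1). If $\zeta\in\cD(G)$ equals $1$ near $0$, then $(1-\zeta)\kappa$ is Schwartz, so its Fourier transform lies in every $S^m$. Hence $a=\phi\,\widehat{\zeta\kappa}$ has the one-term expansion $\phi\sigma\psi(\Rh)$. The integral kernel $\phi(x)(\zeta\kappa)(y^{-1}x)$ of $\Op(a)$ has compact support in $\Omega\times\Omega$ when $\supp\zeta$ is small enough.
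\end{proof}

\section{Defect measures}\label{sec_mdm}

\subsection{Main result}

\begin{definition}\label{def_meas}
A \emph{positive trace-class-valued measure} on $\Omega\times\Sigma$ is given by a positive Borel measure $\gamma$ and a measurable field $\Gamma(x,\pi)\ge0$ of trace-class operators on $\cH_\pi$, such that $\gamma$ and $\tr\Gamma\,d\gamma$ are finite on $K\times\Sigma$ for every compact $K\subset\Omega$. We discard any mass of $\gamma$ on $\{\Gamma=0\}$. The pairs $(\gamma,\Gamma)$ and $(f\gamma,\Gamma/f)$, with $f>0$ measurable, are called \emph{equivalent}.
\end{definition}

Two pairs are equivalent exactly when they define the same set function $M(E)=\int_E\Gamma\,d\gamma$, with values in the trace-class operators on $\ell^2$. Conversely, a pair with $\tr\Gamma=1$ is recovered from a positive countably additive $M$ by taking $\gamma=\tr M$ and applying the Radon--Nikodym theorem to the matrix entries. In particular, such measures can be pushed forward along the dilation orbits.

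\begin{theorem}[Fermanian-Kammerer and Fischer]\label{thm_main}
Let $\Omega$ be a non-empty open subset of $G$, and suppose that $u_k\rightharpoonup u$ weakly in $L^2(\Omega,loc)$. One can find a subsequence $(u_{k(j)})$ and a positive trace-class-valued measure $(\gamma,\Gamma)$ on $\Omega\times(\Gs/\bR^+)=\Omega\times\Sigma$ such that, for all $A\in\Psi^0_{cl}(\Omega)$,
\begin{equation}\label{eq_main}
\lim_{j\to\infty}\big(A(u_{k(j)}-u),u_{k(j)}-u\big)=\int_{\Omega\times\Sigma}\tr\big(\princ_0(A)(x,\pi)\,\Gamma(x,\pi)\big)\,d\gamma(x,\pi).
\end{equation}
The subsequence determines $(\gamma,\Gamma)$ up to equivalence.
\end{theorem}

\begin{remark}
The 2017 version of \cite{FF} writes $\Gh/\bR^+$ for the space of directions. We remove the trivial representation, as in \cite{Fi}. This only strengthens the existence statement, and it is necessary for uniqueness. Indeed, for $G=\bR$, the value that \cite[\S2.7]{FF} assigns to a symbol at the trivial representation is the mean of its values in the two directions.
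\end{remark}

Set $v_k=u_k-u$. Then $\phi v_k\rightharpoonup0$ in $L^2(G)$ for all $\phi\in\cD(\Omega)$, and $(v_k)$ is bounded in $L^2(K)$ for every compact $K\subset\Omega$. In particular, $T\phi v_k\to0$ in norm whenever the operator $T\phi$ is compact. The main point is the following case of the theorem.

\begin{proposition}\label{prop_main}
After extraction of a subsequence, there are a finite measure $\omega$ on $\bR^n\times\Gh$ and a measurable field $\xi$, vanishing outside $\Omega\times D$, such that for all $\phi,\phi'\in\cD(\Omega)$ and $\sigma\in\tilde S^0$, we have $\phi\xi\in L^2(\omega)$ and
\begin{equation}\label{eq_tensor}
\lim_k\big(\Op(\sigma)\phi v_k,\phi'v_k\big)=\int\phi(x)\overline{\phi'(x)}\,\tr\big(\sigma(\pi)\,\xi\xi^*\big)\,d\omega .
\end{equation}
\end{proposition}

\subsection{The limit representation}
For $\phi,\phi'$ supported in a compact set $K\subset\Omega$ and $c\in\cB$, \eqref{eq_p} gives
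$$
\big|\big(\av c(\rho)\phi v_k,\phi'v_k\big)\big|\le C_K\,p(c)\,\|\phi\|_\infty\|\phi'\|_\infty .
$$
By separability and a diagonal argument, we may extract a subsequence along which all these quantities converge. We then define a Hermitian form on $\cD(\Omega)\otimes\cB$ by
\begin{equation}\label{eq_form}
\begin{split}
\big(\phi\otimes b,\phi'\otimes b'\big)&=\lim_k\int_0^\infty\big(b_t(\rho)\phi v_k,\,b'_t(\rho)\phi'v_k\big)\,\dt\\
&=\lim_k\big(\av{b'^*b}(\rho)\phi v_k,\phi'v_k\big).
\end{split}
\end{equation}
It is non-negative, being a limit of inner products. Let $\cK$ be the Hausdorff completion, and let $W(\phi,b)\in\cK$ be the class of $\phi\otimes b$. Since
$$
\|W(\phi,b)\|^2\le C_K\,p(b^*b)\|\phi\|_\infty^2,
$$
the bilinear map $W$ is continuous and $\cK$ is separable.

The form \eqref{eq_form} is unchanged under each of the following substitutions:
\begin{itemize}
\item $(b,b')\mapsto(b_t,b'_t)$, because $dt/t$ is dilation invariant;
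\item $(b,b')\mapsto(\tau_zb,\tau_zb')$, because $(\tau_zb')^*(\tau_zb)=b'^*b$;
\item $(\phi,\phi')\mapsto(e_\eta\phi,e_\eta\phi')$, by Lemma~\ref{lem_tensor}(1).
\end{itemize}
The last two show that
$$
U(\eta,z)W(\phi,b)=W(e_\eta\phi,\tau_zb)
$$
defines a strongly continuous unitary representation of $\bR^n\times G$ on $\cK$. By Theorem~\ref{thm_typeI}(1), we may regard $\cK$ as a subspace of some $L^2(\omega)$, on which $U(\eta,z)$ is multiplication by $e_\eta(x)\pi(z)$. Integrating $U(\eta,0)$ and $U(0,z)^*$ against Schwartz functions, we obtain
\begin{equation}\label{eq_module}
W(\chi\phi,b)=\chi(x)W(\phi,b),\qquad W(\phi,cb)=c(\pi)W(\phi,b),
\end{equation}
for $\chi\in\cD(\Omega)$ and $c\in\cB$. As $\theta_t(1)=0$, \eqref{eq_calderon} and \eqref{eq_module} show that every field $W(\phi,b)$ vanishes on $\bR^n\times\{1\}$.

\subsection{Unfolding}
We now use the dilation invariance. Below, $1_D$ denotes multiplication by $1_D(\pi)$ on $L^2(\omega)$.

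\begin{lemma}\label{lem_unfold}
For $\phi,\phi'\in\cD(\Omega)$ and $b,b'\in\cB$,
$$
\big(W(\phi,b),W(\phi',b')\big)=\int_0^\infty\big(1_DW(\phi,b_t),1_DW(\phi',b'_t)\big)\,\dt .
$$
\end{lemma}

\begin{proof}
Put $w_t=W(\phi,b_t)$ and $w'_t=W(\phi',b'_t)$. The trace-class-valued measure $N_t=w_tw_t'^*\,d\omega$ has Fourier transform $(U(\eta,z)w_t,w'_t)$. Since $\tau_{tz}b_t=(\tau_zb)_t$, the dilation invariance of the form gives
$$
(U(\eta,tz)w_t,w'_t)=(U(\eta,z)w_1,w'_1).
$$
By Theorem~\ref{thm_typeI}(2), the image of $N_t$ under $(x,\pi)\mapsto(x,t\cdot\pi)$ is therefore $N_1$. Taking the trace over $\bR^n\times D$ gives
$$
(1_Dw_t,1_Dw'_t)=\int1_{t\cdot D}(\pi)\tr(w_1w_1'^*)\,d\omega .
$$
Integrate in $t$ using \eqref{eq_D}, and recall that $w_1$ vanishes where $\pi=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_main}]
For $\phi\in\cD(\Omega)$, define
$$
\xi_\phi=\int_0^\infty\theta_t(\pi)\,1_DW(\phi,\theta_t)\,\dt\ \in L^2(\omega).
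$$
The integral converges weakly. Indeed, for $w\in L^2(\omega)$ we have $\int\|\theta_t(\pi)w\|^2dt/t\le\|w\|^2$, while Lemma~\ref{lem_unfold} gives $\int\|1_DW(\phi,\theta_t)\|^2dt/t=\|W(\phi,\theta)\|^2$, and the Cauchy--Schwarz inequality applies. By \eqref{eq_module} and \eqref{eq_calderon}, for every $b\in\cB$,
$$
b(\pi)\xi_\phi=1_D\int_0^\infty W(\phi,b\theta_t^2)\,\dt=1_DW(\phi,b).
$$
We insert this into Lemma~\ref{lem_unfold}. Fubini's theorem is justified by \eqref{eq_p}, and gives
$$
\big(W(\phi,b),W(\phi',b')\big)=\int_0^\infty\big(b_t(\pi)\xi_\phi,b'_t(\pi)\xi_{\phi'}\big)\,\dt=\big(\av{b'^*b}(\pi)\xi_\phi,\xi_{\phi'}\big).
$$
Given $\sigma\in\tilde S^0$, take $b=\theta$ and $b'=(\sigma\theta)^*$. Then $\av{b'^*b}=\sigma$ by Proposition~\ref{prop_av}(2), and \eqref{eq_form} becomes
$$
\lim_k\big(\Op(\sigma)\phi v_k,\phi'v_k\big)=\big(\sigma(\pi)\xi_\phi,\xi_{\phi'}\big).
$$

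It remains to glue the fields $\xi_\phi$. By \eqref{eq_module}, $\xi_{\chi\phi}=\chi\xi_\phi$. Choose $\chi_j\in\cD(\Omega)$ with $\chi_{j+1}=1$ on $\supp\chi_j$, such that the interiors of the sets $\{\chi_j=1\}$ cover $\Omega$. Set $\xi=\xi_{\chi_j}$ where $\chi_j(x)=1$, and $\xi=0$ for $x\notin\Omega$. These definitions are consistent, and $\xi_\phi=\phi\xi$ for all $\phi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

\begin{proof}[Existence]
Take the subsequence, $\omega$ and $\xi$ of Proposition~\ref{prop_main}. Let $\Gamma d\gamma$ be the image of $\xi\xi^*d\omega$ under the map
$$
\Omega\times D\to\Omega\times\Sigma,\qquad(x,\pi)\mapsto(x,|\pi|^{-1}\cdot\pi).
$$
It is positive, and its trace is finite on each $K\times\Sigma$ because $\phi\xi\in L^2(\omega)$ for all $\phi$.

Let $A$, $a_0$, $K$ and $b^\eta$ be as in Lemma~\ref{lem_A}, and let $\chi\in\cD(\Omega)$ be real and equal to $1$ near $K$. By that lemma,
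$$
(Av_k,v_k)=(A\chi v_k,\chi v_k)=\int_{\bR^n}\big(\av{b^\eta}(\rho)\chi v_k,\,e_{-\eta}\chi v_k\big)\,d\eta+o(1).
$$
The integrand is bounded by $Cp(b^\eta)$, which is integrable. By dominated convergence, \eqref{eq_tensor} and Fubini's theorem, the limit is
$$
\int\chi(x)^2\tr\big(a_0(x,\pi)\,\xi\xi^*\big)\,d\omega=\int_{\Omega\times\Sigma}\tr(a_0\Gamma)\,d\gamma ,
$$
since $\chi^2a_0=a_0$ and $a_0$ is dilation invariant.
\end{proof}

\begin{proof}[Uniqueness]
Suppose that two pairs satisfy \eqref{eq_main} for the same subsequence. Using the sum of their scalar measures, write the corresponding set functions as $\Gamma_1d\gamma$ and $\Gamma_2d\gamma$. For $0\le\phi\in\cD(\Omega)$ and $i=1,2$, define a positive trace-class-valued measure on $\Omega\times\Gs\simeq\Omega\times\bR^+\times\Sigma$ by
$$
dN_i(x,t\cdot\pi)=\phi(x)\,\theta_t(\pi)\Gamma_i(x,\pi)\theta_t(\pi)\,d\gamma(x,\pi)\,\dt .
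$$
Its total trace is $\int\phi\tr\Gamma_i\,d\gamma<\infty$. Its Fourier transform at $(\eta,z)$ is
$$
\int_{\Omega\times\Sigma}\phi(x)e_\eta(x)\tr\big(\av{\theta\,\tau_z\theta}(\pi)\,\Gamma_i(x,\pi)\big)\,d\gamma .
$$
By Proposition~\ref{prop_av}(1) and Lemma~\ref{lem_tensor}(2), $\phi e_\eta\av{\theta\,\tau_z\theta}$ is the principal symbol of an operator in $\Psi^0_{cl}(\Omega)$. So this integral does not depend on $i$, and Theorem~\ref{thm_typeI}(2) gives $\phi\,\theta_t(\Gamma_1-\Gamma_2)\theta_t=0$ almost everywhere. Each $\theta_t(\pi)$ is injective with dense range, and $\phi$ is arbitrary. Hence $\Gamma_1=\Gamma_2$ $\gamma$-almost everywhere.
\end{proof}

\end{document}
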